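# Sobolev functions on varifolds with subcritical mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an $m$ dimensional varifold, $m\ge2$, with density at least one and mean curvature locally summable to the power $p$. For $p=m$, Menne proved that its Sobolev spaces with exponent $q>m$ embed compactly into continuous functions and that its geodesic distance is a continuous Sobolev function. This paper determines the full range of exponents for both results, for varifolds that are indecomposable with respect to test functions.

The embedding holds precisely if $q>m$ and $(m-1)/p+1/q\le1$. The result on the geodesic distance holds precisely if $p\ge m-1$, which answers a question of Menne and Scharrer. The geodesic distance is also shown to be dual to the almost everywhere bound on the weak derivative. For connected supports, indecomposability is necessary for this duality and for the embedding. Finally, the density bound is removed from Menne's Rellich theorem.

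**MSC-classes 2020** 46E35 (Primary); 49Q15, 53C22 (Secondary).

## Introduction

### Overview

In [Me2], Menne introduced the Sobolev spaces $\mathbf H_q^{\rm loc}(V,Y)$ of a rectifiable varifold $V$. He proved a Rellich theorem under a lower density bound. For mean curvature summable to the scale invariant power $m$, he also proved an embedding into continuous functions and the continuity of the geodesic distance.

Below the power $m$, small spheres may accumulate everywhere, so some connectedness must be assumed. A suitable notion was found by Menne and Scharrer [MS2, MS3]. With that notion, the exponent is lowered here to its smallest possible value in both theorems.

### Hypotheses

**General hypothesis.** The integers $m,n$ satisfy $1\le m\le n$, the set $U\subset\mathbf R^n$ is open, $V$ is an $m$ dimensional rectifiable varifold in $U$, and $\|\delta V\|$ is a Radon measure. Throughout, $\mu=\|V\|$, $X=\operatorname{spt}\mu$, and $Y$ is a finite dimensional normed space.

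**Hypothesis $(\mathrm H_p)$,** for $1\le p<\infty$. The general hypothesis holds, $m\ge2$, and $\Theta^m(\mu,x)\ge1$ for $\mu$ almost all $x$. If $p>1$, then $\|\delta V\|\ll\mu$ and the mean curvature $\mathbf h$ belongs to $\mathbf L_p^{\rm loc}(\mu,\mathbf R^n)$. Let $\psi=\|\delta V\|$ if $p=1$, and $\psi=|\mathbf h|^p\mu$ if $p>1$.

Clearly $(\mathrm H_p)$ implies $(\mathrm H_s)$ for $1\le s\le p$. The distributional boundary of a Borel set $E$ is
$$V\partial E=(\delta V)\llcorner E-\delta\big(V\llcorner E\times\mathbf G(n,m)\big).$$

**Definition** (see [MS2, 7.1]). The varifold $V$ is *indecomposable of type $\Psi$* if, for each $f\in\Psi$, the levels $y$ for which $E(y)=\{f>y\}$ satisfies
$$\mu(E(y))>0,\qquad\mu(U\setminus E(y))>0,\qquad V\partial E(y)=0$$
form an $\mathscr L^1$ null set.

Two classes $\Psi$ will occur: the test functions $\mathscr D=\mathscr D(U,\mathbf R)$ and the locally Lipschitzian functions $\Lambda$. The *geodesic distance* $\varrho(a,x)\in[0,\infty]$ is the infimum of the lengths of paths in $X$ from $a$ to $x$.

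### Known results

Under $(\mathrm H_m)$, the embedding for $q>m$ is [Me2, 7.12] and the theorem on $\varrho$ is [Me2, 6.8]. In this case the components of $X$ are relatively open [Me1, 6.14], and each carries a varifold that is indecomposable of type $\mathscr D$ [MS2, Corollary 2]. Hence, for $m\ge2$, both results are contained in those below. For $m=1$ they need no hypothesis on the mean curvature to begin with.

Topping [To] bounded the diameter of a closed connected submanifold by a multiple of $\int|\mathbf h|^{m-1}$. Menne and Scharrer [MS3] extended this to varifolds that are indecomposable of type $\mathscr D$. Their tool is an oscillation estimate for functions with bounded derivative, and they observed that it has no analogue for finite $q$ when $p=m-1$.

Under $(\mathrm H_{m-1})$ and this indecomposability, [MS3, Question 2] asks:

1. Is $X$ locally connected?
2. Is $X$ locally connected by paths of finite length?
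3. Is $\varrho$ a Sobolev function with bounded derivative on the components of $X$? What are its continuity properties, and those of any such function?

The Rellich theorem [Me2, 4.8] assumes the density bound. A version for converging stationary integral varifolds is due to Guo [Gu].

### Results of the present paper

**Theorem A** (see 6.1, 7.2, 7.3). *Suppose $m\ge2$, $1\le p<\infty$, $1\le q\le\infty$, and*
$$q>m,\qquad\frac{m-1}p+\frac1q\le1.\tag{$*$}$$
*Suppose $V$ satisfies $(\mathrm H_p)$ and is indecomposable of type $\mathscr D$.*

*Then each $f\in\mathbf H_q^{\rm loc}(V,Y)$ agrees $\mu+\|\delta V\|$ almost everywhere with a unique $L(f)\in\mathscr C(X,Y)$. The linear map $L$ is continuous and sends bounded sets to sets with compact closure.*

*If $(*)$ fails, then the conclusion fails for some integral varifold of codimension one satisfying the same hypotheses.*

**Theorem B** (see 4.2, 4.4). *Suppose $V$ satisfies $(\mathrm H_{m-1})$ and is indecomposable of type $\mathscr D$. Then the following hold.*

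1. *The set $X$ is locally connected by paths of finite length. The function $\varrho:X\times X\to[0,\infty]$ is continuous, and it is finite exactly on the pairs lying in a common component of $X$.*
2. *If $X$ is connected, then $\varrho\in\mathbf H_q^{\rm loc}(V\times V)$ for $1\le q<\infty$. Almost everywhere, its derivative in each direction $(v_1,v_2)$ has modulus at most $|v_1|+|v_2|$.*
3. *If $X$ is connected and $a\in X$, then $\varrho(a,\cdot)\in\mathbf H_q^{\rm loc}(V)$ for $1\le q<\infty$, and $|V\mathbf D(\varrho(a,\cdot))|=1$ holds $\mu$ almost everywhere.*

Components may be treated one at a time (4.5), and a boundary may be allowed (4.6). For $p<m-1$, both local connectedness and finiteness of $\varrho$ can fail (7.3). By [Me2, 6.11], no modulus of continuity can be prescribed for $\varrho$.

Concerning other functions with bounded derivative, members of $\mathbf H_\infty^{\rm loc}(V)$ are locally Lipschitzian with respect to $\varrho$. For finite $q$, a member of $\mathbf H_q^{\rm loc}(V)$ with derivative zero may jump (7.2). This answers all parts of the question above.

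**Theorem C** (see 5.2). *Under the hypotheses of Theorem B, with $X$ connected,*
$$\varrho(a,x)=\sup\{f(x)-f(a):f\in\Lambda,\ |V\mathbf Df|\le1\ \ \mu\text{ almost everywhere}\}.$$

The difficulty here is that paths are $\mu$ null sets, while the density of $\mu$ along them is not known to be finite.

**Theorem D** (see 6.2). *Suppose $(*)$ and $(\mathrm H_p)$ hold and $X$ is connected. Then the following are equivalent: indecomposability of type $\mathscr D$; indecomposability of type $\Lambda$; the conclusion of Theorem A; finiteness of $\varrho$ together with the formula of Theorem C.*

**Theorem E** (see 2.2). *The Rellich theorem [Me2, 4.8] holds under the general hypothesis alone.*

### Logical prerequisites

The main facts taken from [Al, Me1, Me2] are stated in Section 1. Standard results on differentiation of measures and rectifiable sets are used as in [Fe]. The estimate of [MS3] is used only in 4.6.

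## 1 Notation

Open and closed balls are denoted $\mathbf U(a,r)$ and $\mathbf B(a,r)$. The orthogonal projection onto the approximate tangent plane of $\mu$ at $x$ is $\tau(x)$. The $\mathbf L_q(\mu\llcorner A)$ seminorm is written $\|\cdot\|_{q,A}$. The space $\mathscr C(X,Y)$ carries the topology of locally uniform convergence. The target $\mathbf R$ is omitted from the names of function spaces.

Paths of bounded length in a compact set subconverge uniformly after reparametrisation, and length is lower semicontinuous. This will be cited as *compactness of paths*.

**1.1.** A $\mu+\|\delta V\|$ measurable $Y$ valued function $f$ belongs to $\mathbf T(V,Y)$, with derivative $V\mathbf Df$, if two conditions hold. Firstly, $V\mathbf Df$ is $\mu$ summable on $K\cap\{|f|\le s\}$ for compact $K\subset U$ and $s<\infty$. Secondly,
$$\delta V((\omega\circ f)\theta)=\int(\omega\circ f)\,\tau\bullet\mathrm D\theta+(\mathrm D\omega\circ f)\big(V\mathbf Df(\theta)\big)\,d\mu$$
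for $\theta\in\mathscr D(U,\mathbf R^n)$ and smooth $\omega:Y\to\mathbf R$ with $\operatorname{spt}\mathrm D\omega$ compact.

Every $f\in\Lambda$ belongs to $\mathbf T(V)$, and the identity then holds with $\omega(y)=y$. Such $f$ is $(\mu,m)$ approximately differentiable almost everywhere, with $V\mathbf Df=\operatorname{ap}\mathrm Df\circ\tau$ [Me1, 8.7]. If the density is at least one almost everywhere, this last statement holds for all $f\in\mathbf T(V)$ [Me1, 11.2].

The space $\mathbf H_q^{\rm loc}(V,Y)$ consists of the $f$ for which some pair $(f,F)$ is a limit of pairs $(g,V\mathbf Dg)$, with $g$ locally Lipschitzian, in
$$\mathbf L_q^{\rm loc}(\mu+\|\delta V\|,Y)\times\mathbf L_q^{\rm loc}(\mu,\operatorname{Hom}(\mathbf R^n,Y)).$$
In that case $f\in\mathbf T(V,Y)$ and $F=V\mathbf Df$. The resulting topology is pseudometrisable, and $\mathscr D(U,Y)$ is dense if $q<\infty$ [Me2, 5.2, 5.8, 5.9].

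**1.2.** For $f\in\Lambda$, $y\in\mathbf R$, and $E(y)=\{f>y\}$, there holds
$$V\partial E(y)(\theta)=\lim_{\varepsilon\to0+}\varepsilon^{-1}\int_{\{y<f\le y+\varepsilon\}}V\mathbf Df(\theta)\,d\mu.$$
If $V\partial E(y)=0$ for all $y$ in a Borel set $B$, then the coarea formula gives $V\mathbf Df=0$ almost everywhere on $f^{-1}[B]$. See [Me1, 8.5, 8.29, 8.30].

**1.3.** Under $(\mathrm H_1)$, nonnegative Lipschitzian functions $g$ with compact support in $U$ satisfy
$$\|g\|_{m/(m-1),U}\le\Gamma_0\Big(\int|V\mathbf Dg|\,d\mu+\int g\,d\|\delta V\|\Big),$$
where $\Gamma_0$ depends only on $n$. This is the inequality of Allard [Al] and Michael and Simon [MiS], in the form [Me2, 5.28].

**1.4.** Let $S$ be any $m$ dimensional varifold with $\|\delta S\|$ Radon, and regard $\delta S$ as a vector measure. Put
$$\phi(x,r)=r^{-m}\|S\|\,\mathbf B(x,r),\qquad R(x,r)=\int_{\mathbf B(x,r)}(y-x)\bullet d\delta S\,y.$$
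The monotonicity identity ([Al, 5.1], [Me1, 4.5, 4.6]) states that, for $0<s<r$ and $\mathbf B(x,r)$ in the domain of $S$,
$$\phi(x,r)-\phi(x,s)=\int_{\{s<|y-x|\le r\}}\frac{|P_\natural^\perp(y-x)|^2}{|y-x|^{m+2}}\,dS(y,P)-\int_s^rt^{-m-1}R(x,t)\,dt.$$

## 2 Rellich type embeddings

*The monotonicity identity bounds a weight from above by its averages. Applied to the complementary weight, it also gives a bound from below.*

**2.1 Lemma.** *Suppose $V$ satisfies the general hypothesis and $w_i:U\to[0,1]$ are $\mu$ measurable. Suppose the varifolds $W_i=w_iV$ satisfy $\sup_i\|\delta W_i\|(K)<\infty$ for compact $K\subset U$.*

*Then a subsequence of $w_i$ converges in $\mathbf L_1^{\rm loc}(\mu)$.*

*Proof.* Pass to a subsequence with a weak\* limit $w$ in $\mathbf L_\infty(\mu)$. Put
$$\lambda_i=\|\delta V\|+\|\delta W_i\|,\qquad I_i(x,r)=\int_0^rt^{-m}\lambda_i\,\mathbf B(x,t)\,dt,\qquad M_rg(x)=r^{-m}\int_{\mathbf B(x,r)}g\,d\mu.$$
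Almost everywhere, $\vartheta=\lim_{r\to0+}M_r1$ is positive and finite, $M_rw_i\to\vartheta w_i$, and $M_rw\to\vartheta w$.

Applying 1.4 to $W_i$ and to $V-W_i$, with $s\to0+$, gives
$$\vartheta w_i\le M_rw_i+I_i(\cdot,r),\qquad\vartheta(1-w_i)\le M_r(1-w_i)+I_i(\cdot,r).$$
Hence
$$|\vartheta w_i-M_rw_i|\le|M_r1-\vartheta|+I_i(\cdot,r).$$

Almost all of $U$ is covered by countably many compact sets $A$ with the following property. There are $\kappa<\infty$, $r_0>0$, and a compact $K\subset U$ such that $\mathbf B(x,2r_0)\subset K$ and $\mu\,\mathbf B(x,t)\le\kappa t^m$ for $x\in A$ and $t\le2r_0$.

For such $A$, one has $\mu(A\cap\mathbf B(z,t))\le\kappa(2t)^m$ for all $z$ and $t\le r_0$. Fubini's theorem therefore gives
$$\int_AI_i(\cdot,r)\,d\mu\le2^m\kappa r\,\lambda_i(K)\qquad\text{for }r\le r_0.$$
For fixed $r$, the functions $M_rw_i$ converge boundedly to $M_rw$ on $A$. Consequently,
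$$\limsup_{i\to\infty}\int_A\vartheta|w_i-w|\,d\mu\le\int_A|M_rw-\vartheta w|+|M_r1-\vartheta|\,d\mu+2^m\kappa r\sup_i\lambda_i(K).$$
The right side tends to $0$ as $r\to0+$. Thus $w_i\to w$ locally in measure, and these functions are uniformly bounded. ∎

**2.2 Theorem.** *Suppose $V$ satisfies the general hypothesis, and $f_i\in\mathbf T(V,Y)$ satisfy*
$$\lim_{t\to\infty}\sup_i\mu(K\cap\{|f_i|>t\})=0,\qquad\sup_i\int_{K\cap\{|f_i|\le s\}}\|V\mathbf Df_i\|\,d\mu<\infty$$
*for compact $K\subset U$ and $s<\infty$.*

*Then a subsequence converges locally in $\mu$ measure to a $Y$ valued function.*

*Proof.* Let $\omega\in\mathscr D(Y)$ with $0\le\omega\le1$. By 1.1, the weights $w_i=\omega\circ f_i$ satisfy the hypothesis of 2.1. Such $\omega$ span $\mathscr D(Y)$.

Choose $g_k\in\mathscr D(Y,Y)$ with $g_k(y)=y$ for $|y|\le k$. Along a diagonal subsequence, $g_k\circ f_i$ converges locally in measure for every $k$. By the first hypothesis, that subsequence of $f_i$ is locally Cauchy in measure. ∎

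**2.3 Remark.** Rectifiability cannot be omitted if $\mathbf T(V)$ is defined for general varifolds as in [MS1]. Take $m<n$, $V=\mathscr L^n\times\boldsymbol\delta_P$, and $f_i(x)=\sin(i\,x\bullet v)$ with $0\ne v\perp P$.

## 3 An oscillation estimate

For $m<q\le\infty$, define
$$p(q)=\frac{(m-1)q}{q-1},\qquad p(\infty)=m-1.$$
Then $m-1\le p(q)<m$, and $(*)$ means that $q>m$ and $p\ge p(q)$.

*The case $q=\infty$ of the next theorem is due to Menne and Scharrer [MS3]. Selecting a level by means of maximal functions follows their work and Topping's [To]. The new point is that the derivative term and the curvature term respect the same power law exactly when $p=p(q)$.*

**3.1 Theorem.** *Suppose $m<q\le\infty$, $p=p(q)$, and $V$ satisfies $(\mathrm H_p)$ and is indecomposable of type $\mathscr D$. Suppose $f\in\mathscr D(U)$, $y\ge0$, $E=\{f>y\}$, and $\mu(U\setminus E)>0$.*

*Then, with $\Gamma$ depending only on $m$, $n$, and $q$,*
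$$\sup_Xf\le y+\Gamma\Big(\mu(E)^{1/m-1/q}+\psi(E)^{(m-1)/p}\Big)\|V\mathbf Df\|_{q,E}.$$

*Proof.* Assume $\ell=\sup_Xf-y>0$, and put $D=\|V\mathbf Df\|_{q,E}$. For $y<t<y+\ell$, both $\{f>t\}$ and its complement have positive measure. Hence $V\partial\{f>t\}\ne0$ for almost all such $t$.

For a finite measure $b$ on $\mathbf R$, the maximal inequality gives
$$\mathscr L^1\{t:b((t-s,t+s))>20\,b(\mathbf R)s/\ell\text{ for some }s>0\}\le\ell/5.$$
Apply this to $f_\#(\psi\llcorner E)$ and, if $q<\infty$, to $f_\#(|V\mathbf Df|^q\mu\llcorner E)$. One obtains $t\in(y+\ell/4,y+3\ell/4)$ with $V\partial\{f>t\}\ne0$ such that the slabs $Z_s=\{|f-t|<s\}$ satisfy
$$\psi(Z_s)\le20\,\psi(E)\,\xi,\qquad\|V\mathbf Df\|_{q,Z_s}\le(20\xi)^{1/q}D$$
for $0<s\le\ell/4$, where $\xi=s/\ell$.

Let $a(s)=\mu(Z_s)$. The function $\min\{1,(2-2|f-t|/s)^+\}$ has compact support, equals $1$ on $Z_{s/2}$, and vanishes off $Z_s$. By 1.3 and Hölder's inequality, with $C=40\Gamma_0$,
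$$a(s/2)^{1-1/m}\le C\Big(\frac D\ell\,\xi^{-(1-1/q)}a(s)^{1-1/q}+\psi(E)^{1/p}\xi^{1/p}a(s)^{1-1/p}\Big).\tag{1}$$

Put $\kappa=m/(m-p)>1$. Since $p=p(q)$,
$$\kappa\Big(\frac1p-\frac1m\Big)=\frac1p,\qquad\frac1m-\frac1q=(m-1)\Big(\frac1p-\frac1m\Big),\qquad\kappa\Big(\frac1m-\frac1q\Big)=1-\frac1q.$$
Define $B>0$ and $A>0$ by
$$B=\max\big\{(4^\kappa\mu(E))^{1/p-1/m},\ 2^{\kappa+1}C\psi(E)^{1/p}\big\},\qquad A^{1/p-1/m}=B.$$
Whenever $a(s)\le A\xi^\kappa$, inequality (1) and these identities give
$$a(s/2)^{1-1/m}\le C\Big(\frac D\ell B^{m-1}+\frac{\psi(E)^{1/p}}B\Big)(A\xi^\kappa)^{1-1/m}.$$

Suppose that $CDB^{m-1}/\ell\le2^{-\kappa-1}$. Then the factor preceding $(A\xi^\kappa)^{1-1/m}$ is at most $2^{-\kappa}$, so $a(s/2)\le A(\xi/2)^\kappa$. The bound $a(s)\le A\xi^\kappa$ holds for $\xi=1/4$ by the choice of $B$. Hence
$$a(2^{-j}\ell)\le A2^{-j\kappa}\qquad\text{for }j\ge2.$$
As $\kappa>1$ and $V\mathbf Df$ is bounded, 1.2 gives $V\partial\{f>t\}=0$, a contradiction.

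Therefore $\ell\le2^{\kappa+1}CB^{m-1}D$, which is the assertion. ∎

## 4 Geodesic distance

In 4.1, 4.2, and 4.4, the varifold $V$ satisfies $(\mathrm H_{m-1})$ and is indecomposable of type $\mathscr D$. Write
$$A(z,s)=X\cap\{x:\varrho(z,x)\le s\}.$$

*At this stage $\varrho$ is not known to be continuous. Geodesic balls will be shown to have a definite size at every centre, and continuity then follows by packing.*

**4.1 Lemma.** *Suppose $z\in X$, $s>0$, $\mathbf B(z,s)\subset U$, and $\mu(U\setminus\mathbf B(z,s))>0$.*

*Then $A(z,s)$ is compact and, with $\Gamma$ as in 3.1 for $q=\infty$,*
$$s\le4\Gamma\big(\mu(A(z,s))^{1/m}+\psi(A(z,s))\big).$$

*Proof.* The first assertion follows from compactness of paths.

Let $G_i$ be the open $1/i$ neighbourhood of $X$ in $\mathbf R^n$. For $x\in G_i$, let $h_i(x)$ be the infimum of the lengths of paths in $G_i$ from $z$ to $x$. The sets $A_i=X\cap\{h_i\le s\}$ decrease and lie in $\mathbf B(z,s)$. Since $X\cap\mathbf B(z,s)$ is compact, compactness of paths gives $\bigcap_iA_i\subset A(z,s)$.

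The function $(s/2-h_i)^+$, extended by zero outside $G_i$, vanishes off $\mathbf B(z,s/2)$. It has Lipschitz constant at most $1$ on each convex subset of $G_i$. Mollifying at a radius less than $\min\{1/i,s/4\}$ gives $f_i\in\mathscr D(U)$ with $\operatorname{spt}f_i\subset\mathbf B(z,s)$ and
$$0\le f_i\le s,\qquad f_i(z)\ge s/4,\qquad|\mathrm Df_i|\le1\text{ on }X,\qquad X\cap\{f_i>0\}\subset A_i.$$
By 3.1 with $q=\infty$ and $y=0$, one has $s/4\le\Gamma(\mu(A_i)^{1/m}+\psi(A_i))$. Let $i\to\infty$. ∎

**4.2 Theorem.** *The function $\varrho:X\times X\to[0,\infty]$ is continuous. For $a\in X$, the sets $\{\varrho(a,\cdot)<s\}$, $s>0$, form a base of relatively open neighbourhoods of $a$, each connected by paths of finite length. The set $\{\varrho(a,\cdot)<\infty\}$ is the component of $X$ containing $a$.*

*Proof.* The main claim is that $x_j\to a$ in $X$ implies $\varrho(a,x_j)\to0$. Otherwise, after passing to a subsequence, some $s>0$ satisfies
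$$\varrho(a,x_j)>2s,\qquad|x_j-a|\le s,\qquad\mathbf B(a,3s)\subset U,\qquad\mu(U\setminus\mathbf B(a,3s))>0.$$
Each $A(x_j,2s)$ is compact and does not contain $a$, so it contains $x_k$ for only finitely many $k$. Passing to a further subsequence, one may assume $\varrho(x_j,x_k)>2s$ for $j\ne k$.

The sets $A(x_j,s)$ are then disjoint subsets of $\mathbf B(a,2s)$. Their $\mu+\psi$ measures therefore tend to $0$, contrary to 4.1. This proves the claim.

The triangle inequality now gives continuity. The set $\{\varrho(a,\cdot)<s\}$ lies in $\mathbf U(a,s)$ and contains every path in $X$ of length less than $s$ starting at $a$. Finally, $\{\varrho(a,\cdot)<\infty\}$ is connected, and it is open and closed in $X$. ∎

*The next lemma abstracts the approximation and Mazur argument of [Me2, 6.4, 6.8].*

**4.3 Lemma.** *Suppose $V$ satisfies the general hypothesis and $N$ is a norm on $\mathbf R^n$. Suppose $u:X\to\mathbf R$ is continuous, and its increment along every path in $X$ has modulus at most the $N$ length of that path. Then the following hold.*

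1. *For compact $K\subset U$ and $\varepsilon>0$, some $g\in\mathscr D(U)$ satisfies $|g(x)-u(x)|\le\varepsilon$ and $|\mathrm Dg(x)(v)|\le N(v)$ for $x\in K\cap X$ and $v\in\mathbf R^n$.*
2. *For $1\le q<\infty$, one has $u\in\mathbf H_q^{\rm loc}(V)$. For almost all $x$, there holds $|V\mathbf Du(x)(v)|\le N(\tau(x)v)$ for all $v$.*

*Proof.* Let $C=K\cap X$, assumed nonempty, and let $G_i$ be its open $1/i$ neighbourhood. For $x\in G_i$, define
$$u_i(x)=\inf\{u(\gamma(0))+\operatorname{length}_N\gamma\},$$
where $\gamma:[0,1]\to G_i$ runs over the paths from $C$ to $x$. The function $u_i$ has $N$ Lipschitz constant at most $1$ on convex subsets of $G_i$. On $C$ one has $u_i\le u_{i+1}\le u$.

Fix $x\in C$. Almost minimising paths have bounded length, so they subconverge to a path $\gamma$ in $C$ ending at $x$. Hence
$$\lim_iu_i(x)\ge u(\gamma(0))+\operatorname{length}_N\gamma\ge u(x).$$
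By Dini's theorem, $u_i\to u$ uniformly on $C$. Mollifying $u_i$ for large $i$ and cutting off away from $C$ proves (1).

Apply (1) along an exhaustion of $U$ with $\varepsilon=1/j$, obtaining functions $g_j$. They converge to $u$ locally uniformly on $X$. A subsequence of $V\mathbf Dg_j=\mathrm Dg_j\circ\tau$ converges weakly\* in $\mathbf L_\infty(\mu\llcorner K)$, for every compact $K\subset U$, to a function $F$. By Mazur's lemma, convex combinations converge strongly in $\mathbf L_q(\mu\llcorner K)$. The asserted bound survives both operations, so (2) follows from 1.1. ∎

**4.4 Theorem.** *If $X$ is connected, then statements (2) and (3) of Theorem B hold.*

*Proof.* The product varifold $V\times V$ satisfies the general hypothesis. Its weight is $\mu\times\mu$ and its tangent planes are the products of those of $V$; see the proof of [Me2, 6.4]. By 4.2, Lemma 4.3 applies to $\varrho$ with $N(v_1,v_2)=|v_1|+|v_2|$. This proves (2).

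Likewise, $u=\varrho(a,\cdot)$ belongs to $\mathbf H_q^{\rm loc}(V)$ and $|V\mathbf Du|\le1$. It remains to prove the reverse inequality.

Almost every $x\in X\setminus\{a\}$ satisfies $\psi\,\mathbf B(x,r)=O(r^m)$. By 1.1, almost every such $x$ also has the property that, for each $0<\varepsilon<1/2$, the set
$$Z=X\cap\{y:|u(y)-u(x)|>(|V\mathbf Du(x)|+\varepsilon)|y-x|\}$$
has $m$ dimensional $\mu$ density zero at $x$. Fix such $x$ and $\varepsilon$.

For small $r$, take a path from $a$ to $x$ of length less than $u(x)+\varepsilon r$. Let $z$ be the point on it at arc length $r$ from $x$. Every $y\in A(z,\varepsilon r)$ satisfies
$$u(y)\le u(x)-(1-2\varepsilon)r,\qquad|y-x|\le(1+\varepsilon)r.$$
Since $m\ge2$, one has $\psi(A(z,\varepsilon r))=o(r)$. So 4.1 gives
$$\mu(A(z,\varepsilon r))\ge(\varepsilon r/(8\Gamma))^m$$
for small $r$. Hence $A(z,\varepsilon r)\not\subset Z$ for small $r$, and therefore
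$$(|V\mathbf Du(x)|+\varepsilon)(1+\varepsilon)\ge1-2\varepsilon.$$
Let $\varepsilon\to0+$. ∎

**4.5 Remark.** Let $C$ be a component of $X$ and $V_C=V\llcorner C\times\mathbf G(n,m)$. By 4.2, some smooth $\chi$ equals $1$ near $C$ and $0$ near $X\setminus C$. For $f\in\mathscr D(U)$ and $y\ne0$, 1.2 gives $V_C\,\partial\{f>y\}=V\partial\{\chi f>y\}$. Thus $V_C$ inherits the hypotheses, and 4.4 applies to it.

**4.6 Remark.** For $m=2$, hypothesis $(\mathrm H_1)$ already allows a boundary. For $m\ge3$, one may replace the absolute continuity of $\|\delta V\|$ by
$$\|\delta V\|\le|\mathbf h|\mu+\|W\|.$$
Here $W$ is an $m-1$ dimensional varifold in $U$ satisfying $(\mathrm H_{m-2})$, with associated measure $\psi_W$, and $\operatorname{spt}\|W\|\subset X$.

Indeed, put $\psi=|\mathbf h|^{m-1}\mu+\psi_W$. Let $0\le f\in\mathscr D(U)$ with $|\mathrm Df|\le1$ on $X$, and let $E=\{f>0\}$. The Sobolev–Poincaré inequality of [MS3], combined with [MS2, Theorem B], states that
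$$\operatorname{diam}f[X]\le\Gamma\big(\mu(E)^{1/m}+\|W\|(E)^{1/(m-1)}+\psi(E)\big).$$
So 4.1 holds with the additional summand $\|W\|(A(z,s))^{1/(m-1)}$. This summand tends to $0$ along the disjoint sets in 4.2. It is $o(r)$ in 4.4, because $\|W\|\,\mathbf B(x,r)=O(r^m)$ for $\mu$ almost all $x$. Hence Theorem B holds up to the boundary.

## 5 Lipschitzian functions along paths

*The varifold is blown up at a typical point of the path, with its mass normalised. The scales are chosen so that the limit is a cone about two distinct points of the tangent line.*

**5.1 Theorem.** *Suppose $V$ satisfies $(\mathrm H_{m-1})$ and is indecomposable of type $\mathscr D$. Suppose $G\subset U$ is open, $f\in\Lambda$, and $|V\mathbf Df|\le1$ holds $\mu$ almost everywhere in $G$.*

*Then the increment of $f$ along any path in $X\cap G$ has modulus at most the length of the path.*

*Proof.* A path of finite length with distinct endpoints contains an arc joining them which is no longer. So it suffices to consider an injective $\gamma:[0,\ell]\to X\cap G$ parametrised by arc length, and to show that $|(f\circ\gamma)'|\le1$ almost everywhere.

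Let $\lambda=\mathscr H^1\llcorner\operatorname{im}\gamma$. Write $\delta V=v\lambda+\sigma$ with $\sigma$ singular with respect to $\lambda$. Since $\mu(\operatorname{im}\gamma)=0$, in case $m>2$ one has $v=0$, and $\psi$ is singular with respect to $\lambda$.

Almost every $t\in(0,\ell)$ has the following properties, where $x=\gamma(t)$.

- Both $\gamma$ and $f\circ\gamma$ are differentiable at $t$, and $e=\gamma'(t)$ is a unit vector.
- The blow-ups of $\lambda$ at $x$ converge to $\mathscr H^1\llcorner T$, where $T=\mathbf Re$.
- The point $x$ is a Lebesgue point of $v$ with respect to $\lambda$.
- If $m=2$, then $|\sigma|\,\mathbf B(x,r)=o(r)$. If $m>2$, then $\psi\,\mathbf B(x,r)=o(r)$.

Let $\phi$ and $R$ be as in 1.4 for $S=V$.

*Step 1. At such $x$, as $r\to0+$,*
$$\liminf\phi(x,r)>0,\qquad\frac{r\,|\sigma|\,\mathbf B(x,r)}{\mu\,\mathbf B(x,r)}\to0,\qquad\varepsilon(x,r):=\frac{|R(x,r)|}{\mu\,\mathbf B(x,r)}\to0.\tag{2}$$

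If $v(x)=0$, then $\psi\,\mathbf B(x,r)=o(r)$, and the first assertion follows from 4.1.

If $v(x)\ne0$, then $m=2$. Take $\theta_r(y)=\zeta((y-x)/r)v(x)$, where $0\le\zeta\in\mathscr D(\mathbf U(0,1))$ and $\zeta(0)>0$. Then $r^{-1}\delta V(\theta_r)$ has a positive limit, while $\delta V(\theta_r)\le Cr^{-1}\mu\,\mathbf B(x,r)$. This gives the first assertion again.

The second assertion is now immediate if $m=2$. If $m>2$, Hölder's inequality bounds the quotient by
$$\Big(\frac{\psi\,\mathbf B(x,r)}{r\,\phi(x,r)}\Big)^{1/(m-1)},$$
which tends to $0$. The third follows from the first two and
$$r^{-2}\int_{\mathbf B(x,r)}(y-x)\bullet v(y)\,d\lambda\,y\to\int_{-1}^1s\,e\bullet v(x)\,ds=0.$$

*Step 2. Choice of scales.* Choose $k_0$ such that $\mathbf B(y,2^{-k_0})\subset U$ for all $y\in\operatorname{im}\gamma$. For $k\ge k_0$ and $0\le t\le\ell$, put
$$b_k(t)=\log\phi(\gamma(t),2^{-k})-\log\phi(\gamma(t),2^{-k-1}),$$
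and extend $b_k$ by zero to $\mathbf R$.

By 1.4 and Gronwall's inequality,
$$\phi(x,s)\le\phi(x,r)\exp\int_s^r\varepsilon(x,\rho)\rho^{-1}\,d\rho.$$
So (2) shows, for almost all $t$, that the negative part $b_k^-(t)$ tends to $0$. It also shows that the telescoping sums $\sum_{k=k_0}^Kb_k(t)$ are bounded above. Since $|b_k|=b_k+2b_k^-$, it follows that
$$K^{-1}\sum_{k=k_0}^K|b_k(t)|\to0.$$

By dominated convergence, the numbers $\beta_k=\int\min\{1,|b_k|\}\,d\mathscr L^1$ have Cesàro limit $0$. Hence there are $k(i)\ge k_0+i$ with
$$\sum_{|j|\le i}\beta_{k(i)+j}\le2^{-i}.$$
Let $r_i=2^{-k(i)}$. Translation invariance of $\mathscr L^1$ now shows that, for almost all $t$ and every integer $j$, both $b_{k(i)+j}(t)$ and $b_{k(i)+j}(t+r_i)$ tend to $0$.

Fix such a $t$ which also has the four properties above. With $x_i=\gamma(t+r_i)$, one has
$$\frac{\phi(x,2^jr_i)}{\phi(x,r_i)}\to1,\qquad\frac{\phi(x_i,2^jr_i)}{\phi(x_i,r_i)}\to1\qquad\text{for }j\in\mathbf Z.\tag{3}$$

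*Step 3. The blow-up.* Let $\eta_i(y)=(y-x)/r_i$ and $V_i=\phi(x,r_i)^{-1}\eta_{i\#}V$. Then
$$\|V_i\|\,\mathbf B(0,2^j)\to2^{jm},\qquad\delta V_i(\theta)=\frac{r_i\,\delta V(\theta\circ\eta_i)}{\mu\,\mathbf B(x,r_i)}.$$
Pass to a subsequence along which $V_i$ converges to a varifold $S$ in $\mathbf R^n$ and the bounded numbers $\phi(x,r_i)^{-1}$ converge. Write $\nu=\|S\|$.

By (2) and (3), the contribution of $\sigma$ to $\delta V_i$ tends to zero in variation on bounded sets. Consequently,
$$\delta S=w\,\mathscr H^1\llcorner T\qquad\text{for a constant vector }w,$$
and $\|\delta V_i\|(K)\to0$ for compact $K\subset\mathbf R^n\setminus T$. For centres $z\in T$, the term $R$ in 1.4 for $S$ vanishes by symmetry. Thus $r^{-m}\nu\,\mathbf B(z,r)$ is nondecreasing in $r$.

Let $(z_i,z)$ be either $(0,0)$ or $(\eta_i(x_i),e)$, so that $z_i\to z$. By (3), along a subsequence there is $c<\infty$ with $\|V_i\|\,\mathbf B(z_i,2^j)\to c\,2^{jm}$ for all $j$. Therefore
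$$\nu\,\mathbf U(z,2^j)\le c\,2^{jm}\le\nu\,\mathbf B(z,2^j)\qquad\text{for }j\in\mathbf Z.$$
Monotonicity then forces $\nu\,\mathbf B(z,r)=cr^m$ for all $r>0$. By 1.4, $y-z\in P$ for $S$ almost all $(y,P)$. Using both $z=0$ and $z=e$ gives
$$e\in P\qquad\text{for }S\text{ almost all }(y,P).\tag{4}$$

For $z=0$ one has $c=1$, so $\nu\ne0$. For any $z\in T$, monotonicity and the limit $r\to\infty$ give $\nu\,\mathbf B(z,r)\le r^m$. As $m\ge2$, this implies $\nu(T)=0$.

*Step 4. Conclusion.* Along a subsequence, the functions
$$f_i(y)=r_i^{-1}\big(f(x+r_iy)-f(x)\big)$$
converge locally uniformly to a Lipschitzian function $g:\mathbf R^n\to\mathbf R$. Since $\eta_i(\gamma(t+sr_i))\to se$, one has $g(se)=s\,(f\circ\gamma)'(t)$ for $s\in\mathbf R$.

Let $\zeta\in\mathscr D(\mathbf R^n\setminus T)$. Apply the identity in 1.1 to $V_i$ with $\theta=\zeta e$, first for the function $1$ and then for $f_i$. The first variation terms tend to zero, and $|V_i\mathbf Df_i|\le1$ almost everywhere on $\operatorname{spt}\zeta$ for large $i$. In view of (4), the limits are
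$$\int\partial_e\zeta\,d\nu=0,\qquad\Big|\int g\,\partial_e\zeta\,d\nu\Big|\le\int|\zeta|\,d\nu.\tag{5}$$

Choose such a $\zeta\ge0$ with $\int\zeta\,d\nu=1$, and put $\zeta_s(y)=\zeta(y-se)$. The first relation in (5) gives $\int\zeta_s\,d\nu=1$ for all $s$. The second then shows that $J(s)=\int g\zeta_s\,d\nu$ satisfies $|J'|\le1$. On the other hand,
$$|J(s)-g(se)|\le(\operatorname{Lip}g)\sup\{|y|:y\in\operatorname{spt}\zeta\}.$$
Dividing by $s$ and letting $s\to\infty$ gives $|(f\circ\gamma)'(t)|\le1$. ∎

**5.2 Corollary.** *Theorem C holds. The supremum is unchanged if it is restricted to smooth $f$ with $|\mathrm Df|\le1$ on $X$.*

*Proof.* By 5.1, the supremum is at most $\varrho(a,x)$.

Conversely, let $u=\varrho(a,\cdot)$ and $\varepsilon>0$. Take a locally finite partition of unity $\zeta_j\in\mathscr D(U)$, $j\ge1$. By 4.2 and 4.3(1), there are $g_j\in\mathscr D(U)$ with
$$|\mathrm Dg_j|\le1,\qquad|g_j-u|\le\frac{2^{-j}\varepsilon}{1+\sup|\mathrm D\zeta_j|}\qquad\text{on }X\cap\operatorname{spt}\zeta_j.$$
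On $X$, the smooth function $g=\sum_j\zeta_jg_j$ satisfies $|g-u|\le\varepsilon$ and
$$|\mathrm Dg|=\Big|\sum_j\zeta_j\mathrm Dg_j+\sum_j(g_j-u)\mathrm D\zeta_j\Big|\le1+\varepsilon.$$
Take $f=g/(1+\varepsilon)$ and let $\varepsilon\to0+$. ∎

## 6 Embeddings into continuous functions

**6.1 Theorem.** *Suppose $m<q\le\infty$, $p=p(q)$, and $V$ satisfies $(\mathrm H_p)$ and is indecomposable of type $\mathscr D$.*

*Then the map $L$ of Theorem A exists, is continuous, and sends bounded sets to sets with compact closure.*

*Proof.* Choosing a basis reduces the problem to $Y=\mathbf R$. Uniqueness of $L(f)$ holds because $X=\operatorname{spt}\mu$.

Suppose first that $q<\infty$. Given $a\in X$, choose $\zeta\in\mathscr D(U)$ equal to $1$ near $a$ such that $K=\operatorname{spt}\zeta$ satisfies $\mu(U\setminus K)>0$. Let $f\in\mathscr D(U)$, $y\ge0$, and $E=\{|\zeta f|>y\}$. Applying 3.1 to $\pm\zeta f$ gives
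$$\sup_X|\zeta f|\le y+C_\zeta\Big(\mu(E)^{1/m-1/q}+\psi(E)^{(m-1)/p}\Big)\big(\|f\|_{q,K}+\|V\mathbf Df\|_{q,K}\big).\tag{6}$$
With $y=0$, this shows that restriction to $X$ is continuous from the dense subspace $\mathscr D(U)$ of $\mathbf H_q^{\rm loc}(V)$ into $\mathscr C(X)$. Its continuous extension is $L$. Approximating sequences converge in $\mathbf L_q^{\rm loc}(\mu+\|\delta V\|)$, so $L(f)=f$ almost everywhere.

Let $f_i$ be a bounded sequence. By density and the continuity of $L$, one may assume $f_i\in\mathscr D(U)$. By 2.2, a subsequence converges locally in measure. Apply (6) to $f_i-f_j$ with $y>0$ fixed. Then $\mu(E)\to0$ as $i,j\to\infty$. Also $\psi(E)\to0$, since $p>1$ and hence $\psi\ll\mu$. As $y>0$ is arbitrary, the subsequence is Cauchy in $\mathscr C(X)$.

Now suppose $q=\infty$. Approximating sequences converge locally uniformly on $X$, which gives the existence and continuity of $L$. If $\mathbf B(a,r)\subset U$, $a,x\in X$, and $\varrho(a,x)<r$, then applying 5.1 to the approximating functions gives
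$$|L(f)(x)-L(f)(a)|\le\|V\mathbf Df\|_{\infty,\mathbf B(a,r)}\,\varrho(a,x).$$
By 4.2, the image of a bounded set is equicontinuous. Ascoli's theorem completes the proof. ∎

**6.2 Theorem.** *Suppose $(*)$ and $(\mathrm H_p)$ hold and $X$ is connected. Then the following are equivalent.*

1. *$V$ is indecomposable of type $\mathscr D$.*
2. *The conclusion of 6.1 holds for $Y=\mathbf R$.*
3. *The function $\varrho$ is finite and is given by the formula of Theorem C.*
4. *Each $f\in\Lambda$ with $V\mathbf Df=0$ almost everywhere is constant on $X$.*
5. *$V$ is indecomposable of type $\Lambda$.*

*Proof.* By 6.1, 4.2, and 5.2, statement (1) implies (2) and (3). Applying (3) to all multiples of $f$ gives (4). Trivially, (5) implies (1).

To deduce (4) from (2), suppose $V\mathbf Df=0$ and $f$ is not constant on $X$. As $X$ is connected, there are $x_i\to x$ in $X$ with $f(x_i)\ne f(x)$. The functions
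$$\min\{1,|f-f(x)|/|f(x_i)-f(x)|\}$$
are uniformly bounded and have derivative zero. They are not equicontinuous at $x$, contrary to (2).

To deduce (5) from (4), suppose $f\in\Lambda$ violates indecomposability. The offending levels form a Borel set, which contains a compact set $B$ of positive measure. Put $\omega(y)=\mathscr L^1(B\cap(-\infty,y])$.

By 1.2, $V\mathbf Df=0$ almost everywhere on $f^{-1}[B]$. Off that closed set, $\omega\circ f$ is locally constant. Thus $\omega\circ f\in\Lambda$ has derivative zero almost everywhere. But $X$ contains points with $f\le\min B$ and points with $f>\max B$. So $\omega\circ f$ takes both values $0$ and $\mathscr L^1(B)$ on $X$, contrary to (4). ∎

## 7 Examples

For $q\le m$, Theorem A fails on a hyperplane. The remaining exponents are treated by thin tubes.

**7.1.** Let $F:M\to U$ be a smooth immersion of an $m$ dimensional manifold, with mean curvature $H$, and let $s\ge1$. Suppose that, for each compact $K\subset U$:

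- the function $1+|H|^s$ is summable over $F^{-1}[K]$;
- for some exhaustion of $M$ by compact smooth domains $M_i$, the volume of $\partial M_i\cap F^{-1}[K]$ tends to $0$.

By the divergence theorem, the associated integral varifold satisfies $\delta V(\theta)=-\int_MH\bullet(\theta\circ F)$. Jensen's inequality then gives $(\mathrm H_s)$.

If, moreover, $Z=\operatorname{im}F\cup N$ is connected for some finite set $N\subset U$, then $V$ is indecomposable of type $\mathscr D$. To see this, let $B$ be the set of offending levels of $f\in\mathscr D(U)$. By 1.2, $\mathrm D(f\circ F)=0$ almost everywhere on $(f\circ F)^{-1}[B]$. The coarea formula and Sard's theorem show that almost no $y\in B$ is attained by $f$ on $Z$. For a level that is not attained, the connected set $Z$ lies on one side of it, so this level does not belong to $B$. Hence $B$ is null.

**7.2 Example.** *Suppose $2\le m<q<\infty$. There is an integral varifold of codimension one, indecomposable of type $\mathscr D$ and satisfying $(\mathrm H_s)$ for all $1\le s<p(q)$, on which some $f\in\mathbf H_q^{\rm loc}(V)$ with $V\mathbf Df=0$ has no continuous representative.*

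*Construction.* Put $\beta=(q-1)/(m-1)>1$ and
$$U=\{(t,z)\in\mathbf R\times\mathbf R^m:|t|<1\},\qquad M=U\cap\{(t,z):t\ne0,\ |z|=|t|^\beta\}.$$
The area element is comparable to $|t|^{q-1}\,dt$ times that of $\mathbf S^{m-1}$, and $|H|\le C|t|^{-\beta}$. Thus $|H|^s$ is summable if $\beta s<q$, that is, if $s<p(q)$. So 7.1 applies with $N=\{0\}$.

For $0<\varepsilon<1$, let $f_\varepsilon$ equal $0$ for $t\le\varepsilon^2$, equal $1$ for $t\ge\varepsilon$, and be affine in $\log t$ in between. Then
$$\int|V\mathbf Df_\varepsilon|^q\,d\mu\le C(\log(1/\varepsilon))^{1-q}\to0.$$
By dominated convergence, the characteristic function of $\{t>0\}$ belongs to $\mathbf H_q^{\rm loc}(V)$ and has derivative zero. It has no representative continuous at the origin. ∎

**7.3 Example.** *Suppose $m\ge3$. There is an integral varifold in $\mathbf R^{m+1}$, indecomposable of type $\mathscr D$ and satisfying $(\mathrm H_s)$ for all $1\le s<m-1$, with these properties:*

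- *$X$ is connected but not locally connected;*
- *$0\in X$, and $\varrho(0,\cdot)=\infty$ holds $\mu$ almost everywhere;*
- *the embedding of $\mathbf H_\infty^{\rm loc}(V)$ into $\mathscr C(X)$ is not compact.*

*Construction.* Let $c:\mathbf R\to\mathbf R^2$ parametrise $\{(r,\sin(1/r)):r>0\}$ by arc length, with unit normal $\nu$ and curvature $k$. A locally finite sum of small bump functions gives a smooth $\rho>0$ with
$$|\rho'|,|\rho''|\le1,\qquad\rho(t)\le e^{-|t|},\qquad\rho\,(1+|k|+|k'|)\le\tfrac12,\qquad\rho\le\tfrac1{100}\min\{1,c_1^2\}.$$
Define $F:\mathbf R\times\mathbf S^{m-1}\to\mathbf R^2\times\mathbf R^{m-1}$ by
$$F(t,\omega)=\big(c(t)+\rho(t)\omega_1\nu(t),\ \rho(t)\omega_2,\dots,\rho(t)\omega_m\big).$$
The vector $\partial_tF$ has length between $1/2$ and $2$ and is orthogonal to the spherical directions. So $F$ is an immersion with area element at most $2\rho^{m-1}$. Differentiating once more gives $|H|\le C/\rho$. Since $\int\rho^{m-1-s}\,dt<\infty$ for $s<m-1$, 7.1 applies.

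The support is the connected set $X=\operatorname{im}F\cup I$, where $I=\{0\}\times[-1,1]\times\{0\}$. The last bound on $\rho$ gives
$$\operatorname{im}F\subset\{x:x_1>0,\ |x_2-\sin(1/x_1)|\le1/4\}.$$
Hence every connected subset of $X$ meeting both $I$ and $\operatorname{im}F$ contains points with $x_2\ge3/4$, and points with $x_2\le-3/4$, for arbitrarily small $x_1>0$. Therefore $X$ is not locally connected at $0$, and no path in $X$ joins $I$ to $\operatorname{im}F$.

Finally, construct $f_i$ as in the proof of 4.1, with $z=0$ and $s=1$; that construction uses no hypothesis on the mean curvature. These functions are bounded in $\mathbf H_\infty^{\rm loc}(V)$ and satisfy $f_i(0)\ge1/4$. They tend to $0$ pointwise on $\operatorname{im}F$, which is dense in $X$. So no subsequence converges in $\mathscr C(X)$. ∎
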